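# Short proofs of selective sequential pseudocompactness for free groups and ω-bounded groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorantes-Aldama and Shakhmatov constructed dense, independent, selectively sequentially pseudocompact subsets in powers of compact metric groups, and used them to topologize free groups. We obtain such a set as the image of a Σ-product under one continuous map. The proof is shorter, and the set is even sequentially compact. We also give a short proof of their theorem that ω-bounded groups are selectively sequentially pseudocompact. It uses Urysohn's lemma in place of the dyadicity of compact groups.

## 1. Results and earlier proofs

All spaces are Tychonoff. A space is *selectively sequentially pseudocompact* (SSP) if, for every sequence $(U_n)$ of non-empty open sets, one can choose $x_n\in U_n$ so that $(x_n)$ has a convergent subsequence [1]. A space with a dense sequentially compact subspace is SSP: choose the $x_n$ in that subspace.

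Let $\mathcal V$ be a variety of groups. A subset $X$ of a group is *$\mathcal V$-independent* if $\langle X\rangle\in\mathcal V$ and every map from $X$ to a group in $\mathcal V$ extends to a homomorphism on $\langle X\rangle$. The rank $r_{\mathcal V}(H)$ is the supremum of the sizes of the $\mathcal V$-independent subsets of $H$. A space is *ω-bounded* if every countable subset has compact closure.

The main construction of [1] is Theorem 6.6 there. It produces a dense SSP $\mathcal V$-independent subset of $H^{\mathfrak c}$ of size $\mathfrak c$, and it follows from the case $\kappa=\mathfrak c$ of our first theorem.

**Theorem A.** *Let $H\in\mathcal V$ be a compact metric group with $r_{\mathcal V}(H)\ge\omega$, and let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$. Then $H^\kappa$ contains a dense, sequentially compact, $\mathcal V$-independent subset of size $\kappa$.*

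The hypothesis $H\in\mathcal V$ is not printed in [1, Theorem 6.6], but it is used in the proof there and is stated in the sequel [2]. It is necessary, since every law of a dense subgroup of $H^\kappa$ holds in $H$ by continuity.

The other principal theorem on groups in [1] is the following.

**Theorem B** ([1, Theorem 5.3]). *Every ω-bounded group is SSP.*

### Earlier proofs

The proof of [1, Theorem 6.6] has four stages:

1. Import an independent subset of $H^\omega$ of size $\mathfrak c$ from [4, Lemma 4.1].
2. Extract $\mathfrak c$ disjoint convergent sequences from it by transfinite recursion.
3. Enumerate all sequences of basic open sets.
4. Build a separate convergent sequence for each of them.

The simplest later proof I know is [2, Lemma 2.3], which covers every $\kappa=\kappa^\omega$. It replaces the first two stages by assigning finite independent patterns to coordinates. It keeps the last two stages, defines its points by a four-case formula, and checks convergence case by case. Both proofs conclude only that the set is SSP.

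Theorem B is deduced in [1] from the productivity of SSP and the Ivanovskii–Kuz'minov theorem that every compact group is dyadic. The strengthening for compact groups in [3] also rests on dyadicity.

### What is new

Our proof of Theorem A defines one continuous map on a sequentially compact space. No sequences of open sets are enumerated and no convergent sequences are constructed. The conclusion improves from SSP to sequential compactness. Beyond elementary topology, we use only the textbook fact that every non-empty compact metric space is a continuous image of the Cantor set.

Our proof of Theorem B uses neither dyadicity, nor structure theory of compact groups, nor the product theorem. It selects a lexicographically shortest element from each coset of a closed subgroup.

Some ideas are borrowed. Using countably many coordinates for density and a fresh coordinate for independence comes from [1, 2], as does the listing with repetitions in [2]. The sequential compactness of Σ-products of compact metric spaces is classical. The coset selection imitates the Dirichlet fundamental domain. No result of [1]–[4] is used in the proofs.

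## 2. Proof of Theorem A

We first restate independence. A subset $X$ of a group in $\mathcal V$ is $\mathcal V$-independent if and only if

$$
w(x_1,\dots,x_n)=e\ \text{ with distinct }x_1,\dots,x_n\in X
\quad\Longrightarrow\quad w\text{ is a law of }\mathcal V. \tag{1}
$$

Indeed, (1) says exactly that $w(x_1,\dots,x_n)\mapsto w(f(x_1),\dots,f(x_n))$ is well defined for every map $f$ from $X$ to a group in $\mathcal V$. In particular, $H$ has independent subsets of every finite size.

**The construction.** Let $q:C\to H$ be a continuous surjection from the Cantor set. Let $K=C\sqcup\{*\}$, with $*$ isolated, and put

$$
\Sigma=\{x\in K^\kappa : x(i)=*\text{ for all but countably many } i\}.
$$

Then $|\Sigma|=\kappa^\omega=\kappa$.

The compact zero-dimensional space $K^\kappa$ has $\kappa$ clopen sets, since each is a finite union of basic ones. A locally constant map $K^\kappa\to H$ has finite range and clopen fibres. As $|H|\le\mathfrak c\le\kappa$, there are at most $\kappa$ such maps. List them as $(f_i)_{i<\kappa}$, each one uncountably many times. Define $\Phi:K^\kappa\to H^\kappa$ by

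$$
\Phi(x)(i)=
\begin{cases}
q(x(i)) & \text{if } x(i)\in C,\\
f_i(x) & \text{if } x(i)=*.
\end{cases}
$$

For each $i$, the two cases are clopen conditions on $x$, so $\Phi$ is continuous. We show that $Y=\Phi(\Sigma)$ is the required set.

**$Y$ is sequentially compact.** Any sequence in $\Sigma$ lies in $K^J\times\{*\}^{\kappa\setminus J}$ for some countable $J$. This is a compact metrizable subset of $\Sigma$. So $\Sigma$ is sequentially compact, and hence so is its continuous image $Y$.

**$Y$ is dense.** Since $q$ is onto, the first case of the formula lets us prescribe any finitely many coordinates of $\Phi(x)$ with $x\in\Sigma$.

**$Y$ is independent and has size $\kappa$.** Let $x_1,\dots,x_n\in\Sigma$ be distinct, and let $\{h_1,\dots,h_n\}\subseteq H$ be an independent set of size $n$. Separating the $x_j$ by clopen sets gives a locally constant map $f:K^\kappa\to H$ with $f(x_j)=h_j$ for all $j$. Uncountably many $i$ satisfy $f_i=f$, so one of them also satisfies $x_1(i)=\dots=x_n(i)=*$. For this $i$,

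$$
\Phi(x_j)(i)=h_j\qquad(j=1,\dots,n).
$$

Thus $\Phi$ is injective on $\Sigma$, and $|Y|=\kappa$. Moreover, any relation $w(\Phi(x_1),\dots,\Phi(x_n))=e$ gives $w(h_1,\dots,h_n)=e$ in coordinate $i$, so $w$ is a law of $\mathcal V$. By (1), $Y$ is independent. ∎

The applications in [1, Corollaries 7.4–7.6] follow in a stronger form. A variety $\mathcal V$ is called *precompact* if it contains a compact zero-dimensional metric group $H$ with $r_{\mathcal V}(H)\ge\omega$.

**Corollary.** *If $\mathcal V$ is precompact, then the $\mathcal V$-free group of rank $\mathfrak c$ has a zero-dimensional group topology in which a free basis is dense and sequentially compact. This topology is therefore SSP. The statement applies to the free group and the free Abelian group of rank $\mathfrak c$. The latter also embeds as a dense SSP subgroup of $\mathbb T^{\mathfrak c}$.*

*Proof.* Take $\langle Y\rangle\subseteq H^{\mathfrak c}$, with $Y$ from Theorem A.

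The free group and the free Abelian group of rank $\omega$ are countable and residually finite. Each therefore embeds in a countable product $H$ of its finite quotients, so the two corresponding varieties are precompact.

For the last assertion take $H=\mathbb T$, the circle group, which contains $\mathbb Z^n$ for every $n$. ∎

**Remark.** The same map gives larger independent sets. Fix $A\subseteq\kappa$ with $|A|=|\kappa\setminus A|=\kappa$, and arrange that each locally constant map is listed at uncountably many $i\in A$. Let $\Sigma'\supseteq\Sigma$ consist of those $x\in K^\kappa$ with $x(i)=*$ for all but countably many $i\in A$.

The last step of the proof applies to $\Sigma'$ on choosing $i\in A$. So $\Phi(\Sigma')$ is independent and has size $2^\kappa$. Every set between $Y$ and $\Phi(\Sigma')$ is dense, independent and SSP, which gives all sizes from $\kappa$ to $2^\kappa$. In [2, Lemma 2.4] this range is obtained for Abelian varieties.

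## 3. Proof of Theorem B

A *seminorm* on a topological group $G$ is a continuous function $p:G\to[0,\infty)$ such that

$$
p(e)=0,\qquad p(g^{-1})=p(g),\qquad p(gh)\le p(g)+p(h).
$$

Its zero set is a closed subgroup, and

$$
p(b)=0\quad\Longrightarrow\quad p(gb^{\pm1})=p(g)\ \text{ for all } g\in G. \tag{2}
$$

If $G$ is compact, every open neighbourhood $V$ of $e$ contains the zero set of a seminorm. To see this, use Urysohn's lemma to find a continuous $f:G\to[0,1]$ with $f(e)=1$ and $f=0$ outside $V$. Put

$$
p(g)=\max_{x\in G}|f(xg)-f(x)|.
$$

The three axioms are immediate, and $p$ is continuous because $G$ is compact. Taking $x=e$ gives $p(g)\ge1$ for $g\notin V$.

**Lemma.** *Let $N$ be a closed subgroup of a compact group $G$. There is a set $S\subseteq G$ that meets every coset $gN$ and satisfies $\overline S\cap N=\{e\}$.*

*Proof.* Well-order the seminorms on $G$ as $(p_\alpha)_{\alpha<\lambda}$. Each coset $gN$ has an element $s$ at which $(p_\alpha(s))_{\alpha<\lambda}$ is lexicographically least. To find one, keep the points of the coset that minimize $p_0$, then those among them that minimize $p_1$, and so on, intersecting at limit stages. By compactness, these nested closed sets and their intersection are non-empty. Let $S$ consist of one such element from each coset.

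Let $b\in N\setminus\{e\}$, and let $\alpha$ be least with $p_\alpha(b)>0$. For $s\in S$, the elements $s$ and $sb^{-1}$ lie in the same coset. By (2), they have the same value under $p_\beta$ for every $\beta<\alpha$. Minimality of $s$ therefore gives

$$
p_\alpha(s)\le p_\alpha(sb^{-1}).
$$

This closed condition on $s$ holds throughout $S$ and fails at $s=b$. Hence $b\notin\overline S$. ∎

*Proof of Theorem B.* Let $(U_n)$ be non-empty open subsets of an ω-bounded group $G$, and pick $u_n\in U_n$. The closure of the subgroup generated by the $u_n$ is compact. Replacing $G$ by this closure and each $U_n$ by its trace, we may assume that $G$ is compact.

Choose a seminorm $r_n$ whose zero set lies in $u_n^{-1}U_n$. Let $N$ be the intersection of these zero sets, so that $u_nN\subseteq U_n$ for all $n$. Let $u$ be a cluster point of $(u_n)$, and choose $n_1<n_2<\cdots$ with

$$
r_j(u^{-1}u_{n_k})<1/k\qquad\text{for all } j\le k.
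$$

Take $S$ from the Lemma and pick $s_n\in S\cap u^{-1}u_nN$. Then $x_n=us_n$ belongs to $U_n$.

By (2), $r_j(s_{n_k})=r_j(u^{-1}u_{n_k})\to0$ for each $j$. So every cluster point of $(s_{n_k})$ lies in $\overline S\cap N=\{e\}$. A sequence with only one cluster point in a compact space converges to that point. Hence $x_{n_k}\to u$. ∎

In effect, this argument lifts a convergent sequence from $G/N$ to $G$. As I recall, such lifting for quotients of locally compact groups goes back to Varopoulos, and I claim no priority for that fact.

## 4. Products, images and dyadic spaces

The preservation theorems of [1] were not needed above. We include them for completeness. The argument is the diagonal argument of [1, Lemma 4.1], applied directly to an arbitrary index set.

**Proposition.** *Products, Σ-products and continuous images of SSP spaces are SSP. In particular, dyadic spaces are SSP.*

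*Proof.* Let $X$ be the Σ-product of SSP spaces $X_i$ with base point $a$, or their full product with $a$ any of its points. We may shrink the given open sets to non-empty basic ones, $U_n=X\cap\prod_iU_{n,i}$. Together they restrict only a countable set $J$ of coordinates.

Treat the $i\in J$ in turn. At each step, apply SSP in $X_i$ to the indices $n$ retained so far. This gives points $x_n(i)\in U_{n,i}$ that converge along an infinite subset of those indices, which we retain. For the remaining $n$, choose $x_n(i)\in U_{n,i}$ arbitrarily. For $i\notin J$, put $x_n(i)=a(i)$. Then $x_n\in U_n$, and a diagonal subsequence converges coordinatewise to a point of $X$.

For a continuous surjection, pull the open sets back and push the chosen points forward. Finally, a dyadic space is by definition a continuous image of a power of $\{0,1\}$. ∎

## References

Statement numbers for [1] and [2] refer to the arXiv versions.

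[1] A. Dorantes-Aldama and D. Shakhmatov, *Selective sequential pseudocompactness*, arXiv:1702.02055.

[2] A. Dorantes-Aldama and D. Shakhmatov, *Selectively sequentially pseudocompact group topologies on torsion and torsion-free Abelian groups*, arXiv:1708.06587.

[3] A. Dorantes-Aldama and D. Shakhmatov, *Compactness properties defined by open-point games*, arXiv:1906.02857.

[4] D. Dikranjan and D. Shakhmatov, *Algebraic structure of pseudocompact groups*, Mem. Amer. Math. Soc. 133 (1998), no. 633.
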